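\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}

\title{Coded Distributed Batch Computation\\ by Interpolation and Interleaving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coded distributed batch matrix multiplication asks for $L$ matrix products to be recoverable from the answers of any $R$ out of $S$ servers. Jia and Jafar showed that with $\ell$ groups of $K_c$ products, and with the two factors cut into $m\times p$ and $p\times n$ blocks, Generalized Cross Subspace Alignment (GCSA) codes achieve $R=pmn((\ell+1)K_c-1)+p-1$, with nearly linear encoding and decoding. Their proof rests on confluent Cauchy--Vandermonde matrices and fast algorithms for structured matrices. We obtain the same threshold, communication costs and complexities from ordinary polynomial interpolation. First, interpolation turns the batch into one sum of products of matrix polynomials in a variable $y$. Second, the substitution $y=x^{pmn}$ interleaves the blocks of these polynomials according to the Entangled Polynomial code. Each step takes a few lines to verify, and neither depends on the other. The required field size drops from $S+L$ to $S$. The first step alone proves the companion theorems on CSA codes and on $N$-linear batch computation.
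\end{abstract}

\section{Introduction}
Coding protects a distributed computation against slow servers. For matrix multiplication, one can code across the blocks of a single product, as Entangled Polynomial (EP) codes do \cite{EP}, or across a batch of products, as Lagrange Coded Computing (LCC) does \cite{LCC}. Jia and Jafar \cite{JJ} extended the batch approach with Cross Subspace Alignment (CSA) codes, and combined both approaches in GCSA codes. Their central result \cite[Theorem 2]{JJ} gives the recovery threshold
\begin{equation}\label{eq:R}
R=pmn\,(L+K_c-1)+p-1,\qquad L=\ell K_c,
\end{equation}
along with the upload and download costs and the complexities of encoding, server computation and decoding.

The form of \eqref{eq:R} suggests two independent steps. The number $L+K_c-1$ is the CSA threshold, and $pmn+p-1$ is the EP threshold. In the proof of \cite{JJ}, however, the two are intertwined. Each product in the batch receives its own shifted EP code, placed at a pole of order $pmn$, and the resulting expansions must be untangled. In this work we separate the steps. The contributions are as follows.

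\begin{enumerate}
\item {\bf Batch Processing by Interpolation.} Lemma \ref{lem:batch} in Section \ref{sec:csa} writes the $L$ products as values of one matrix polynomial $H(y)$ with $L+K_c-1$ coefficients. This gives the CSA theorem (Theorem \ref{thm:csa}).

\item {\bf Matrix Partitioning by Interleaving.} Lemma \ref{lem:inter} in Section \ref{sec:gcsa} shows that, after the substitution $y=x^{pmn}$, an EP code multiplies matrix polynomials just as it multiplies matrices. Each additional coefficient costs $pmn$ additional servers. This gives the GCSA theorem (Theorem \ref{thm:gcsa}), with all of its cost and complexity claims, over every field with at least $S$ elements.

\item {\bf $N$-linear Computation.} Lemma \ref{lem:batch} extends directly from two factors to $N$ factors, which gives the $N$-CSA theorem (Theorem \ref{thm:ncsa}).
\end{enumerate}

The only outside result used for these theorems is that polynomials can be evaluated and interpolated quickly. When matrices are partitioned, our encoders differ from those of \cite{JJ}. Since the theorems there are phrased for specific encoders, Appendix \ref{app:orig} verifies those encoders too.

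\section{EP Codes, LCC Codes, CSA Codes}\label{sec:prior}
\subsection{Matrix Partitioning: EP Codes}
An EP code \cite{EP} attaches the monomial $x^{j+pi}$ to block $(i,j)$ of $\bA$ and the monomial $x^{p-1-j+pmk}$ to block $(j,k)$ of $\bB$. The blocks of $\bA\bB$ then occur among the $pmn+p-1$ coefficients of the product. Generalized PolyDot codes \cite{GPD} are closely related. We use this exponent pattern unchanged. Replacing one variable by a high power of another is the classical Kronecker substitution, which already appears in coded computing in the PolyDot codes of \cite{PD}.

\subsection{Batch Processing: LCC Codes}
LCC \cite{LCC} interpolates each batch of inputs and multiplies the two interpolants, for a threshold of $2L-1$. Lagrange encoding of a batch group by group is due to Zhu and Tang \cite{ZT}. Our Lemma \ref{lem:batch} is a form of that idea and amounts to the CSA code with its denominators cleared. We claim no novelty for it.

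Several works add partitioning to a batch code. Yu and Avestimehr \cite{YA} apply LCC to the products in a rank decomposition of block multiplication, and obtain the threshold $2L\tau-1$, where $\tau$ is the bilinear rank. This beats \eqref{eq:R} with $\ell=1$ when $p,m,n$ are all large, but it does not imply \eqref{eq:R}. For $p=1$, for instance, it gives $2Lmn-1$ in place of $2Lmn-mn$. Rook codes \cite{Rook} also admit partitioning, but their threshold is superlinear in $L$ \cite{CMS}. The closest to our approach in its order of operations is the work of Kuang, Li, Li and Xing \cite{KLLX}, who pack a batch into one product over an extension ring and then apply an EP code over that ring. Our servers work over $\F$ itself, because the packing variable is substituted away.

\subsection{Cross Subspace Alignment: CSA Codes}
In the CSA and GCSA codes of \cite{JJ}, a server's answer is a value of a rational function. The desired products are found in its polar parts, and the other products collect in its polynomial part. The later codes of \cite{CJWJ,ZYT,TD} retain this Cauchy--Vandermonde structure. We know of no earlier derivation of \eqref{eq:R} for all parameters that uses only interpolation at distinct points.\footnote{Our account of \cite{ZT,Rook,KLLX,ZYT} relies on abstracts, excerpts and recollection, not on a comparison with their full texts.} Table \ref{tab:compare} lists what each proof needs.

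\begin{table}[htbp]
\centering\small
\begin{tabular}{|l|p{6.3cm}|p{4.6cm}|}
\hline
& GCSA proof in \cite{JJ} & This work\\\hline
Answers & Rational, with poles of order $pmn$ & Polynomial\\\hline
Decodability & Pole expansions, invertibility of confluent Cauchy--Vandermonde matrices, triangular Toeplitz systems & A degree count and a congruence modulo $p$\\\hline
Complexity & An inversion formula and fast algorithms for confluent Cauchy, Vandermonde, Hankel and Toeplitz matrices & Fast evaluation and interpolation\\\hline
Field size & $|\F|\ge S+L$ & $|\F|\ge S$\\\hline
\end{tabular}
\caption{\it Ingredients of the two proofs. The threshold, costs and complexities are the same.}\label{tab:compare}
\end{table}

Section \ref{sec:problem} fixes the model. Sections \ref{sec:csa}, \ref{sec:gcsa} and \ref{sec:ncsa} treat batch multiplication, partitioned batch multiplication and $N$-linear maps, respectively, and Section \ref{sec:conc} concludes.

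{\it Notation:} We write $[L]=\{1,\dots,L\}$. The batch is split into the groups $\G_l=\{(l-1)K_c+1,\dots,lK_c\}$, $l\in[\ell]$. Polynomials may have matrix or vector coefficients, and are then interpolated entry by entry. As in \cite{JJ}, $\Ot$ hides a $\log\log$ factor that is absent if $\F$ supports the FFT. Logarithms in complexity bounds are taken to be at least $1$.

\section{Problem Statement}\label{sec:problem}
\subsection{Coded Distributed Batch Matrix Multiplication (CDBMM)}
We use the model of \cite{JJ}. One source holds $\bA_1,\dots,\bA_L\in\F^{\lambda\times\kappa}$ and another holds $\bB_1,\dots,\bB_L\in\F^{\kappa\times\mu}$. Each source sends a function of its own data to each of $S$ servers, and each server computes an answer from its two shares. A code \emph{achieves recovery threshold $R$} if a user can compute all the products $\bA_t\bB_t$ from any $R$ answers. This presupposes $R\le S$, which we assume throughout.

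The upload costs $U_A$ and $U_B$ are the total numbers of field elements sent by the sources, divided by $L\lambda\kappa$ and $L\kappa\mu$, respectively. The download cost $D$ is the number of field elements in $R$ answers, divided by $L\lambda\mu$. The complexities $\mathcal{C}_{eA},\mathcal{C}_{eB},\mathcal{C}_s,\mathcal{C}_d$ count the arithmetic operations of the two sources, of one server, and of the user, each divided by $L$. To bound them we use one textbook result.

\begin{fact}[{\cite[Chapters 8 and 10]{vzGG}}]\label{fact:fast}
Over any field, $\Ot(d\log^2 d)$ operations suffice to evaluate a scalar polynomial of degree less than $d$ at up to $d$ points, or to find its coefficients from its values at $d$ distinct points.
\end{fact}

\subsection{Distributed $N$-linear Batch Computation}
Here $\Omega:V_1\times\dots\times V_N\to W$ is an $N$-linear map. Source $h\in[N]$ holds $v^{(h)}_1,\dots,v^{(h)}_L\in V_h$, and the user wants $\Omega(v_t^{(1)},\dots,v_t^{(N)})$ for all $t\in[L]$. Uploads are normalized by $L\dim V_h$, downloads by $L\dim W$, and complexities by $L$. One evaluation of $\Omega$ costs $\omega$ operations, where we count at least one operation per output coordinate.

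\section{Batch Processing for CDBMM}\label{sec:csa}
\subsection{Main Result}
\begin{theorem}[{cf.\ \cite[Theorem 1]{JJ}}]\label{thm:csa}
Let $L=\ell K_c$ and $|\F|\ge S$. There is a CDBMM code that achieves
\begin{gather*}
R=(\ell+1)K_c-1,\qquad U_A=U_B=\frac{S}{K_c},\qquad D=\frac{R}{L},\qquad \mathcal{C}_s=\mathcal{O}\Big(\frac{\lambda\kappa\mu}{K_c}\Big),\\
\mathcal{C}_{eA}=\Ot\Big(\frac{\lambda\kappa S\log^2S}{K_c}\Big),\qquad
\mathcal{C}_{eB}=\Ot\Big(\frac{\kappa\mu S\log^2S}{K_c}\Big),\qquad
\mathcal{C}_d=\Ot(\lambda\mu\log^2R).
\end{gather*}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:csa}}
Fix distinct $f_1,\dots,f_L\in\F$ and distinct $\alpha_1,\dots,\alpha_S\in\F$. The two lists may overlap. They exist because $L\le R\le S\le|\F|$, and these inequalities also hold in the later sections, where we keep the same notation.

\subsubsection{$\ell=2$, $K_c=2$, $L=4$}
Take cubic polynomials $a_1,a_2$ and linear polynomials $b_1,b_2$ with the following values, where $*$ is a value that we do not prescribe.
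\[
\begin{array}{c|cccc}
y&f_1&f_2&f_3&f_4\\\hline
a_1&\bA_1&\bA_2&0&0\\
b_1&\bB_1&\bB_2&*&*\\\hline
a_2&0&0&\bA_3&\bA_4\\
b_2&*&*&\bB_3&\bB_4
\end{array}
\]
Every $*$ is multiplied by a zero in $a_1b_1+a_2b_2$. This polynomial therefore takes the value $\bA_t\bB_t$ at $f_t$. Its degree is at most $4$, so any $5$ values determine it.

\subsubsection{Arbitrary $\ell$ and $K_c$}
For each $l\in[\ell]$, define polynomials $a_l(y)$ and $b_l(y)$ by interpolation:
\begin{align}
\deg a_l&<L, & a_l(f_t)&=\bA_t \ \text{ for } t\in\G_l,\qquad a_l(f_t)=0\ \text{ for } t\notin\G_l,\label{eq:a}\\
\deg b_l&<K_c, & b_l(f_t)&=\bB_t \ \text{ for } t\in\G_l.\label{eq:b}
\end{align}

\begin{lemma}\label{lem:batch}
The polynomial $H=\sum_{l\in[\ell]} a_lb_l$ has degree at most $L+K_c-2$, and $H(f_t)=\bA_t\bB_t$ for all $t\in[L]$.
\end{lemma}
\begin{proof}
The degree bound is $(L-1)+(K_c-1)$. If $t\in\G_l$, then every $a_{l'}$ with $l'\ne l$ vanishes at $f_t$, so $H(f_t)=a_l(f_t)b_l(f_t)=\bA_t\bB_t$.
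\end{proof}

Server $s$ receives $a_l(\alpha_s)$ and $b_l(\alpha_s)$ for all $l$, and returns $H(\alpha_s)$. Any $L+K_c-1=R$ answers determine $H$, and with it all the products. This is the code of the next section with $p=m=n=1$, so its costs are counted in Section \ref{sec:costs}. \qed

\section{Combining Batch Processing and Matrix Partitioning}\label{sec:gcsa}
\subsection{Main Result}
\begin{theorem}[{cf.\ \cite[Theorem 2]{JJ}}]\label{thm:gcsa}
Let $\ell,K_c,p,m,n$ be positive integers with $L=\ell K_c$, $m\mid\lambda$, $p\mid\kappa$ and $n\mid\mu$, and let $|\F|\ge S$. There is a CDBMM code that achieves
\begin{align*}
\text{Recovery threshold:}&& R&=pmn((\ell+1)K_c-1)+p-1,\\
\text{Upload costs:}&& (U_A,U_B)&=\Big(\frac{S}{K_cpm},\frac{S}{K_cpn}\Big),\\
\text{Download cost:}&& D&=\frac{R}{mn\ell K_c},\\
\text{Server complexity:}&& \mathcal{C}_s&=\mathcal{O}\Big(\frac{\lambda\kappa\mu}{K_cpmn}\Big),\\
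\text{Encoding complexities:}&& (\mathcal{C}_{eA},\mathcal{C}_{eB})&=\Big(\Ot\Big(\frac{\lambda\kappa S\log^2S}{K_cpm}\Big),\Ot\Big(\frac{\kappa\mu S\log^2S}{K_cpn}\Big)\Big),\\
\text{Decoding complexity:}&& \mathcal{C}_d&=\Ot(\lambda\mu p\log^2R).
\end{align*}
\end{theorem}

\subsection{Observations}
\begin{enumerate}
\item The hypothesis $|\F|\ge S$ is weaker than the hypothesis $|\F|\ge S+L$ of \cite[Theorem 2]{JJ}. Our code has no poles, so there are no points that the $\alpha_s$ must avoid. Without partitioning, the choice $\alpha_t=f_t$ for $t\in[L]$ makes server $t$ return $\bA_t\bB_t$. Thus a systematic code, for which \cite{JJ} gives a separate argument, is a special case.
\item Jia and Jafar point out that forming EP tasks first and then batching them falls short of \eqref{eq:R}. We compose in the opposite order, and we evaluate only after both steps. Batching leaves the single task of learning $H$, and partitioning is applied to that task.
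\end{enumerate}

\subsection{Proof of Theorem \ref{thm:gcsa}}
We keep $a_l$, $b_l$ and $H$ from \eqref{eq:a}, \eqref{eq:b} and Lemma \ref{lem:batch}. It remains to let the user learn $H$ while the servers handle only blocks.

\subsubsection{$\ell=1$, $K_c=2$, $p=2$, $m=n=1$}
Here $H=ab$ with $a,b$ linear. Cut $a$ into its left and right halves $a',a''$, and cut $b$ into its top and bottom halves $b',b''$, so that $H=a'b'+a''b''$. Then
\[
\big(a'(x^2)+x\,a''(x^2)\big)\big(x\,b'(x^2)+b''(x^2)\big)
=(a'b'')(x^2)+x\,H(x^2)+x^2\,(a''b')(x^2).
\]
This polynomial has degree at most $6$, so $R=7$ values determine it. Its coefficients of odd degree are the coefficients of $H$.

\subsubsection{Arbitrary $(\ell,K_c,p,m,n)$}
Put $\rho=pmn$. Let the block indices range over $0\le i<m$, $0\le j,j'<p$ and $0\le k<n$. Cut a $\lambda\times\kappa$ matrix polynomial $a(y)$ into equal blocks $a^{ij}(y)$, cut a $\kappa\times\mu$ matrix polynomial $b(y)$ into equal blocks $b^{jk}(y)$, and define
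\begin{equation}\label{eq:hat}
\hat a(x)=\sum_{i,j}x^{j+pi}\,a^{ij}(x^\rho),\qquad
\hat b(x)=\sum_{j,k}x^{p-1-j+pmk}\,b^{jk}(x^\rho).
\end{equation}
In each sum the prefactors have distinct exponents in $[0,\rho)$. So $\hat a$ and $\hat b$ merely interleave the coefficients of the blocks, and forming them takes no arithmetic.

\begin{lemma}\label{lem:inter}
For every $d\ge0$, the coefficient of $x^{p-1+p(i+mk)+\rho d}$ in $\hat a\hat b$ equals the coefficient of $y^d$ in the block $(ab)^{ik}=\sum_j a^{ij}b^{jk}$.
\end{lemma}
\begin{proof}
We have
\[
\hat a(x)\hat b(x)=\sum_{i,j,j',k}x^{p-1+(j-j')+p(i+mk)}\,(a^{ij}b^{j'k})(x^\rho).
\]
Since $p\mid\rho$ and $|j-j'|<p$, the exponents congruent to $p-1$ modulo $p$ come exactly from the terms with $j=j'$. These terms add up to
\[
x^{p-1}\sum_{i,k}x^{p(i+mk)}\,(ab)^{ik}(x^\rho).
\]
The numbers $p(i+mk)$ are distinct and lie in $[0,\rho)$, so different pairs $(i,k)$ occupy different powers of $x$.
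\end{proof}

The code is as follows. Server $s$ receives $\hat a_l(\alpha_s)$ and $\hat b_l(\alpha_s)$ for all $l\in[\ell]$, and returns the value at $\alpha_s$ of
\[
Y=\sum_{l\in[\ell]}\hat a_l\hat b_l .
\]
The largest prefactors in \eqref{eq:hat} have degrees $pm-1$ and $p-1+pm(n-1)$, whose sum is $\rho+p-2$. Hence
\begin{equation}\label{eq:deg}
\deg Y\le\rho(L-1)+\rho(K_c-1)+\rho+p-2=R-1,
\end{equation}
and any $R$ answers determine $Y$ by interpolation. By Lemma \ref{lem:inter}, summed over $l$, every block of every coefficient of $H$ is a coefficient of $Y$. The user reads off $H$ and evaluates it at $f_1,\dots,f_L$. By Lemma \ref{lem:batch}, the results are the desired products.

\subsubsection{Costs}\label{sec:costs}
Since $1\le K_c\le L$ and $p\le\rho$, equation \eqref{eq:R} gives
\begin{equation}\label{eq:size}
\rho L\le R\le 2\rho L,\qquad\text{and so}\qquad L\le S/\rho.
\end{equation}

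{\it Communication and servers.} Each server receives $\ell$ matrices of size $\frac{\lambda}{m}\times\frac{\kappa}{p}$ and $\ell$ of size $\frac{\kappa}{p}\times\frac{\mu}{n}$. It multiplies and adds them in $\mathcal{O}(\ell\lambda\kappa\mu/\rho)$ operations, and returns one matrix of size $\frac{\lambda}{m}\times\frac{\mu}{n}$. Normalizing gives $U_A$, $U_B$, $\mathcal{C}_s$ and $D$.

{\it Encoding.} Finding $a_l$ takes $\lambda\kappa$ scalar interpolations on $L\le S/(pm)$ points. Next, the $\lambda\kappa/(pm)$ entries of $\hat a_l$, each of degree less than $\rho L\le S$, are evaluated at $S$ points. By Fact \ref{fact:fast}, each of the two stages costs $\Ot(\lambda\kappa S\log^2S/(pm))$. Multiplying by $\ell/L=1/K_c$ gives $\mathcal{C}_{eA}$. The same count for $b_l$, with $K_c\le S/(pn)$ and $\deg\hat b_l<\rho K_c\le S$, gives $\mathcal{C}_{eB}$.

{\it Decoding.} The user interpolates the $\lambda\mu/(mn)$ entries of $Y$ from $R\le2pmnL$ points. The user then evaluates the $\lambda\mu$ entries of $H$, each of degree less than $2L$, at $L$ points. By Fact \ref{fact:fast}, the total is $\Ot(\lambda\mu pL\log^2R)$, and dividing by $L$ gives $\mathcal{C}_d$. \qed

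\section{$N$-linear Batch Computation}\label{sec:ncsa}
\subsection{Main Result}
\begin{theorem}[{cf.\ \cite[Theorem 3]{JJ}}]\label{thm:ncsa}
Let $L=\ell K_c$ and $|\F|\ge S$. There is a code for $N$-linear batch computation that achieves
\begin{gather*}
R=K_c(N+\ell-1)-N+1,\qquad D=\frac RL,\qquad \mathcal{C}_s=\mathcal{O}\Big(\frac{\omega}{K_c}\Big),\\
\mathcal{C}_d=\Ot\Big(\frac{\ell+N-1}{\ell}\dim(W)\log^2R\Big),
\end{gather*}
in which source $h$ has upload cost $S/K_c$ and encoding complexity $\Ot(\dim(V_h)S\log^2S/K_c)$.
\end{theorem}
The bound on $\mathcal{C}_d$ agrees with Table 2 of \cite{JJ}. The theorem as stated there allows an extra factor of $R$.

\subsection{Proof of Theorem \ref{thm:ncsa}}
Source $1$ interpolates its data as in \eqref{eq:a}, obtaining $a_l$. Each source $h\ge2$ interpolates its data as in \eqref{eq:b}, obtaining $b_l^{(h)}$. Server $s$ receives the values of all these polynomials at $\alpha_s$, and returns the value there of
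\begin{equation}\label{eq:HN}
H=\sum_{l\in[\ell]}\Omega\big(a_l,b_l^{(2)},\dots,b_l^{(N)}\big).
\end{equation}
By multilinearity, $H$ is a polynomial of degree at most $L-1+(N-1)(K_c-1)=R-1$, so any $R$ answers determine it. At $f_t$ only the summand with $t\in\G_l$ survives, and so $H(f_t)=\Omega(v_t^{(1)},\dots,v_t^{(N)})$.

Each server receives $\ell$ vectors from each source, evaluates $\Omega$ $\ell$ times, and returns one sum in $W$. Source $h$ performs $\ell\dim V_h$ interpolations and evaluations of size at most $S$. The user performs $\dim W$ interpolations and evaluations of size at most $R\le(\ell+N-1)K_c$. Fact \ref{fact:fast} and normalization give the stated costs. \qed

{\it Remark:} The same threshold holds for batch evaluation of a polynomial map $\Phi$ of total degree $N$. Let $b_l$ interpolate the inputs of group $l$, let $w_l(y)=\prod_{t\notin\G_l}(y-f_t)$, and let the servers evaluate $\sum_l w_l\,\Phi(b_l)$. This polynomial has degree at most $L-K_c+N(K_c-1)=R-1$. For $t\in\G_l$, its value at $f_t$ is the $t$-th desired output times the known constant $w_l(f_t)\ne0$.

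\section{Conclusion}\label{sec:conc}
The GCSA theorem follows from two elementary facts. A batch of products is the list of values of one polynomial with $L+K_c-1$ coefficients, and an interleaved EP code delivers each of those coefficients at a price of $pmn$ servers, with a single overhead of $p-1$. Both the sources and the user need only evaluation and interpolation. We have not treated the secure and Byzantine extensions in the appendix of \cite{JJ}, and we make no claim that \eqref{eq:R} is optimal.

\appendix
\section{The Encoders of Jia and Jafar}\label{app:orig}
The proofs above do not use this appendix. Its purpose is to show that the particular codes of \cite{JJ} have the stated performance, by the standard device of clearing denominators. As in \cite{JJ}, assume now that the $S+L$ elements $f_t,\alpha_s$ are all distinct. Put
\[
u_t=f_t-x,\qquad M_t=u_t^{\rho},\qquad \Delta_l=\prod_{t\in\G_l}M_t,\qquad \Delta=\prod_{l\in[\ell]}\Delta_l .
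\]

{\it CSA and GCSA codes.} Regard $\bA_t$ and $\bB_t$ as constant polynomials, and let $P_t=\hat{\bA}_t(u_t)$ and $Q_t=\hat{\bB}_t(u_t)$, with hats as in \eqref{eq:hat}. Both have degree less than $\rho$. In \cite{JJ}, server $s$ receives the values at $\alpha_s$ of $\Delta_l\sum_{t\in\G_l}P_t/M_t$ and $\sum_{t\in\G_l}Q_t/M_t$ for each $l$, and returns the sum of the $\ell$ products. Its answer, multiplied by $\Delta(\alpha_s)$, is the value at $\alpha_s$ of the polynomial
\[
Z=\sum_{l\in[\ell]}\Big(\sum_{t\in\G_l}\frac{\Delta}{M_t}P_t\Big)\Big(\sum_{t\in\G_l}\frac{\Delta_l}{M_t}Q_t\Big).
\]
The count in \eqref{eq:deg} gives $\deg Z\le R-1$, so any $R$ answers determine $Z$. For $t\in\G_l$, all terms but one vanish modulo $M_t$, and
\[
Z\equiv\Psi_tP_tQ_t\pmod{M_t},\qquad \Psi_t=\frac{\Delta}{M_t}\cdot\frac{\Delta_l}{M_t}.
\]
Since $\Psi_t(f_t)\ne0$, the user can divide by $\Psi_t$ and obtain $P_tQ_t$ modulo $u_t^\rho$. By Lemma \ref{lem:inter} with $d=0$, the blocks of $\bA_t\bB_t$ are the coefficients of the powers $u_t^{p-1+p(i+mk)}$, and all these exponents are less than $\rho$. This proves the threshold.

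The shares and answers have the same sizes as in Section \ref{sec:costs}, so $U_A,U_B,D,\mathcal{C}_s$ are unchanged. For the other complexities we use that each of the following takes $\Ot(d\log^2d)$ operations over any field, when the polynomials involved have total degree $\mathcal{O}(d)$ \cite[Chapters 9 and 10]{vzGG}:
\begin{enumerate}
\item[(i)] multiplying a list of polynomials, or reducing one polynomial modulo each member of a list;
\item[(ii)] forming $\sum_t g_t\prod_{t'\ne t}M_{t'}$ when $\deg g_t<\deg M_t$;
\item[(iii)] changing between the bases $(x^e)_e$ and $((f-x)^e)_e$;
\item[(iv)] dividing polynomials, or dividing by an invertible power series to precision $d$.
\end{enumerate}
For each group and each entry of a share, a source applies (iii) $K_c$ times in degree less than $\rho$, applies (ii) in degree $\rho K_c\le S$, and evaluates at $S$ points. The second source also divides by the values $\Delta_l(\alpha_s)$. This is $\Ot(S\log^2S)$ per group and entry, as in Section \ref{sec:costs}.

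The user computes $\Delta$ and its values at the $R$ responding servers. The residues of all the $\Psi_t$ come from (i) and (iv), because $(\Delta/M_t)\bmod M_t=(\Delta\bmod M_t^2)/M_t$, and likewise for $\Delta_l$. For each entry of $Z$, the user interpolates, reduces modulo all the $M_t$, and applies (iii) and (iv) $L$ times in degree less than $\rho$. By \eqref{eq:size}, this is $\Ot(R\log^2R)$ per entry, again as in Section \ref{sec:costs}.

{\it $N$-CSA codes.} Take $\rho=1$. The shares in \cite{JJ} are values of the polynomials $e_l^{(h)}=\sum_{t\in\G_l}(\Delta_l/M_t)\,v_t^{(h)}$, and the answers are values of $\sum_l\Omega(e_l^{(1)},\dots,e_l^{(N)})/\Delta_l$. Multiplying by $\Delta$ gives \eqref{eq:HN} with $a_l=(\Delta/\Delta_l)e_l^{(1)}$ and $b_l^{(h)}=e_l^{(h)}$. These polynomials satisfy \eqref{eq:a} and \eqref{eq:b}, except that the inputs are rescaled by nonzero constants. The constants are $-\Delta'(f_t)$ for the first source and $-\Delta_l'(f_t)$ for the others, where $t\in\G_l$ and the prime denotes the derivative. By (i) and Fact \ref{fact:fast}, the user finds them and the needed values of $\Delta$ in $\Ot(R\log^2R)$ operations, and the sources encode by (ii) and evaluation. The proof of Theorem \ref{thm:ncsa} therefore applies to this code as well.

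\end{document}
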